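\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Strongly Avoidable Paths and Avoidable Combs in Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An induced path is avoidable if every induced path obtained by adding one vertex at each of its ends closes to an induced cycle. Beisegel, Chudnovsky, Gurvich, Milani\v c, and Servatius proved that every graph with at least two edges has two avoidable edges. Their conjecture that every graph with an induced $k$-vertex path has an avoidable one was confirmed by Bonamy, Defrain, Hatzel, and Thiebaut.

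We strengthen both theorems. The path can be chosen so that, unless one of its ends cannot be continued at all, every induced path that follows it and then branches off, at any vertex, also closes to an induced cycle. Every graph with two induced $k$-vertex paths has two paths of this kind. We also extend the existence theorem from paths to a three-parameter family of rooted trees, which includes the claw, the fork, and all paths with one root at an end. Here the closing cycle passes through the path between the two roots.

Two further natural strengthenings are shown to fail. In particular, the statement that a graph with an induced $k$-vertex path has one that is simplicial or has only avoidable subpaths is true for $k\le 4$ and false for all $k\ge 6$.
\end{abstract}

\section{Introduction}

By a theorem of Dirac~\cite{Dirac}, every chordal graph has a vertex that is not the middle vertex of an induced three-vertex path. In an arbitrary graph this may fail, but there is a vertex for which every such path lies on an induced cycle. In this paper we ask how many induced paths can be forced to lie on induced cycles by the choice of a single subgraph.

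Let $P_k$ denote the $k$-vertex path. An induced path \emph{closes} if it is a subpath of an induced cycle. An \emph{extension} of an induced path $P$ is an induced path $(x,P,y)$ with one more vertex at each end. The path $P$ is \emph{simplicial} if it has no extension, and \emph{avoidable} if all its extensions close. We first recall the two lines of work on which we build.

\subsection{From vertices and edges to paths}

The existence of avoidable vertices goes back to Ohtsuki, Cheung, and Fujisawa~\cite{OCF}. Beisegel, Chudnovsky, Gurvich, Milani\v c, and Servatius introduced avoidable paths and obtained the following.

\begin{theorem}[Beisegel et al.~\cite{BCGMS}]\label{thm:source}
For $k\in\{1,2\}$, every graph with an induced $P_k$ has an avoidable one, and every graph with two induced $P_k$'s has two avoidable ones.
\end{theorem}

They conjectured that the first assertion holds for all $k$. This was known for graphs with no induced cycle of length at least $k+3$, by a result of Chv\'atal, Rusu, and Sritharan~\cite{CRS}. It was proved in general by Bonamy, Defrain, Hatzel, and Thiebaut~\cite{BDHT}. The latter authors also found two avoidable $P_k$'s in every graph containing two disjoint induced $P_k$'s with no edges between them.

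Two induced $P_k$'s are \emph{shifts} of each other if they arise from an induced $P_{k+1}$ by deleting one end or the other. A path can be \emph{shifted to} another if the two are joined by a sequence of shifts. Gurvich, Krnc, Milani\v c, and Vyalyi strengthened the existence theorem in this language.

\begin{theorem}[Gurvich et al.~\cite{GKMV1}]\label{thm:shift}
Every induced path can be shifted to an avoidable one.
\end{theorem}

\subsection{From paths to rooted graphs}

Bonamy et al.\ asked whether structures other than paths can be avoidable. Gurvich et al.~\cite{GKMV2} studied this question for \emph{two-rooted graphs} $(H,s,t)$, where $s$ and $t$ are vertices of $H$, possibly equal. An \emph{extension} of an induced copy of $(H,s,t)$ in a graph $G$ is a pair of distinct non-adjacent vertices $x,y$ outside the copy, whose unique neighbors in the copy are $s$ and $t$, respectively. They call $(H,s,t)$ \emph{inherent} if every graph with an induced copy has one for which the two vertices of every extension are joined by a path with interior outside the closed neighborhood of the whole copy.

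This requirement is very restrictive. Many two-rooted paths and trees fail it~\cite{GKMV2}, and according to~\cite{GKMV3} the only connected graphs known to be inherent are the paths rooted at their two ends. In the analogous theory for subgraphs that need not be induced, every path with one root at an end is inherent~\cite{GKMV3}.

\subsection{Closing more paths}

An extension of a path leaves it only at its ends. We also consider paths that leave it in the middle.

\begin{definition}\label{def:strong}
Let $P=(v_1,\dots,v_k)$ be an induced path. A vertex $x$ is a \emph{continuation} of $P$ at $v_1$ if $(x,v_1,\dots,v_k)$ is an induced path; continuations at $v_k$ are defined symmetrically. The path $P$ is \emph{blocked} (at an end) if it has no continuation at that end. A \emph{branch} of $P$ is an induced path $(x,R,y)$ such that $R$ is a subpath of $P$ and $x$ is a vertex of $P$ or a continuation of $P$. The path $P$ is \emph{strongly avoidable} if it is blocked or all its branches close.
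\end{definition}

The last vertex $y$ of a branch may have arbitrary neighbors in $V(P)\setminus V(R)$. Blocked paths are simplicial and extensions are branches, so strongly avoidable paths are avoidable. The converse holds for $k=1$ but not in general. For example, attach a pendant vertex to a vertex $v$ of a long cycle. The three-vertex subpath of the cycle centered at $v$ is avoidable but not strongly avoidable.

For rooted trees we keep the requirement of~\cite{BCGMS} that an extension should close to an induced cycle.

\begin{definition}\label{def:weak}
A two-rooted tree $(H,s,t)$ is \emph{cycle-inherent} if every graph with an induced copy of it has a copy such that $(x,R,y)$ closes for every extension $x,y$, where $R$ is the $s,t$-path of the copy.
\end{definition}

This is a weaker requirement than inherence, since the cycle may meet the rest of the copy and its neighbors. For a path rooted at its two ends, both notions amount to the theorem of Bonamy et al.

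\subsection{Our results}

\noindent\textbf{1. Existence of strongly avoidable paths.} For every $k$, every induced $P_k$ can be shifted to a strongly avoidable one, and to two distinct ones if it has a shift at all (Theorem~\ref{thm:main}). Hence every graph with two induced $P_k$'s has two strongly avoidable ones. This strengthens Theorems~\ref{thm:source} and~\ref{thm:shift} and the existence theorem of~\cite{BDHT}.

\medskip
\noindent\textbf{2. Avoidable combs.} A two-rooted path is cycle-inherent if and only if one of its roots is an end (Corollary~\ref{cor:paths}). Moreover, the comb $T(l,q,m)$, which has a handle of $l$ vertices followed by $q$ teeth and $m$ further vertices, is cycle-inherent whenever $m\ge l-2$ (Theorem~\ref{thm:combs}). The cases $l=1$ and $l=2$ extend the existence of avoidable vertices and edges to all combs with equal or adjacent roots.

\medskip
\noindent\textbf{3. Limits.} One would like to drop the condition on $x$ in the definition of a branch, so that every subpath of $P$ is avoidable. This is possible for $k\le4$ (Corollary~\ref{cor:small}) and impossible for all $k\ge6$ (Proposition~\ref{prop:total}). One would also like the closing cycles to stay away from the rest of $P$. This fails too, and the counterexamples give a two-parameter family of two-rooted paths that are cycle-inherent but not inherent (Proposition~\ref{prop:symplectic}).

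\medskip
The idea of shifting a path so as to enlarge a connected set outside its neighborhood underlies the proofs in~\cite{CRS,BDHT,GKMV1,GKMV2}. Comparing the sizes of components is a standard device, used in a related setting in~\cite{GKMV3}. The additional step here is to separate the graph by the neighborhood of only a part of the structure, and then to show that the structure can be moved into both sides of this separation.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} contains notation and a lemma used in all the existence proofs. Strongly avoidable paths are treated in Section~\ref{sec:strong}, combs in Section~\ref{sec:combs}, and the two further strengthenings in Section~\ref{sec:limits}. Section~\ref{sec:conclusion} lists the cases left open.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple, and undirected. Paths have at least one vertex. We identify an induced subgraph with its vertex set; in particular, a path and its reverse are the same path. For $F\subseteq V(G)$, the set $N[F]$ consists of $F$ and all vertices with a neighbor in $F$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. A vertex is \emph{free} for $F$ if it lies outside $N[F]$. The \emph{shift class} of an induced path is the set of all paths to which it can be shifted.

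An induced path $(x,R,y)$ with interior $R\neq\emptyset$ is \emph{open} if it does not close. This happens exactly when no component of $G-N[R]$ contains both a neighbor of $x$ and a neighbor of $y$. For an open path, let $X$ consist of $x$ and all components of $G-N[R]$ that contain a neighbor of $x$. Define $Y$ in the same way from $y$. We call $X$ and $Y$ the \emph{sides} of the open path. The following properties, and their counterparts for $Y$, are immediate.
\begin{itemize}
\item[(S1)] The set $X$ is connected, $X\cap N[R]=\{x\}$, and $X$ is anticomplete to $Y\cup(R\setminus N(x))$.
\item[(S2)] $N[X]\subseteq X\cup N[R]$. Thus a path that starts in $X$, and whose other vertices lie outside $N[R]$, is contained in $X$.
\end{itemize}

Fix a positive integer weight $\mu(v)$ for each vertex, and extend $\mu$ additively to sets. Unless stated otherwise, all weights are $1$. For $Z,F\subseteq V(G)$ put
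\[
\psi(Z)=\sum_{D\text{ a component of }G[Z]}\bigl(2^{\mu(D)}-1\bigr),
\qquad
\varphi(F)=\psi\bigl(V(G)\setminus N[F]\bigr).
\]
The function $2^t-1$ is increasing and superadditive for $t\ge0$. Hence $\psi$ is monotone under inclusion, and $\psi(Z)\le 2^{\mu(Z)}-1$.

\begin{lemma}\label{lem:sides}
Let $(x,R,y)$ be an open path whose sides satisfy $\mu(X)\ge\mu(Y)$. If $F\supseteq R$ and $F'\subseteq Y\cup(R\setminus N(x))$, then $\varphi(F')>\varphi(F)$.
\end{lemma}

\begin{proof}
Let $Z=V(G)\setminus(N[R]\cup X\cup Y)$. The sets $X$, $Y$, and $Z$ are pairwise anticomplete, and all vertices of $X\cup Z$ are free for $F'$. Therefore $\varphi(F')\ge 2^{\mu(X)}-1+\psi(Z)$. On the other hand,
\[
\varphi(F)\le\varphi(R)=\psi(X\setminus\{x\})+\psi(Y\setminus\{y\})+\psi(Z)
\le 2\bigl(2^{\mu(X)-1}-1\bigr)+\psi(Z).\qedhere
\]
\end{proof}

\section{Existence of Strongly Avoidable Paths}\label{sec:strong}

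We first show that a path that is not strongly avoidable can be moved into both sides of some open path, unless it becomes blocked on the way.

\begin{lemma}\label{lem:move}
Let $P$ be an induced $P_k$ that is not strongly avoidable, and let $\mathcal C$ be its shift class. Then there is an open path $(x,R,y)$ with $R\subseteq P$, and with sides $X$ and $Y$, such that:
\begin{enumerate}
\item[(a)] $\mathcal C$ contains a path $F_X\subseteq X\cup(R\setminus N(y))$;
\item[(b)] $\mathcal C$ contains a path $F_Y\subseteq Y\cup(R\setminus N(x))$, or a path that is blocked at an end lying in $Y$ and whose vertex next to that end lies in $Y\cup R$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $P$ has an open extension $(x,P,y)$, then take $R=P$ and let $F_X$ and $F_Y$ be the shifts of $P$ towards $x$ and $y$. We may thus assume that $P=(v_1,\dots,v_k)$ is avoidable. Then $k\ge2$, the path $P$ is not blocked, and it has an open branch $(x,R,y)$ with $r:=|R|<k$.

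After reversing $P$ if necessary, we can choose continuations $v_0$ at $v_1$ and $v_{k+1}$ at $v_k$ so that $R=(v_i,\dots,v_j)$ and $x=v_{i-1}$ for some $1\le i\le j\le k$. Either $v_0$ and $v_{k+1}$ are adjacent, or $(v_0,P,v_{k+1})$ is an extension of $P$ and closes. In both cases, $v_0,\dots,v_{k+1}$ are consecutive vertices of an induced cycle $C$ of length at least $k+2$. Any $k+1$ consecutive vertices of $C$ form an induced path, so all $k$-vertex subpaths of $C$ belong to $\mathcal C$.

Let $x_1=x,x_2,\dots,x_{k-r+1}$ be the vertices that follow $R$ on $C$ in the direction of $x$. Together with $R$ they form an induced path, so they belong to $X$ by (S2). Deleting $v_j$ from this path gives $F_X$, which proves (a).

For (b), we successively construct paths
\[
A_c=(x_{k-r-c},\dots,x_1,\,v_i,\dots,v_j,\,y_1,\dots,y_c)\in\mathcal C\qquad(0\le c\le k-r)
\]
with $y_1,\dots,y_c\in Y$. The path $A_0$ lies on $C$. By (S1), the vertex $y_1:=y$ is a continuation of $A_0$ at $v_j$, which gives $A_1$. Suppose that $A_c$ has been constructed, where $c\ge1$. If it is blocked at $y_c$, then the second alternative in (b) holds. Otherwise, let $y_{c+1}$ be a continuation at $y_c$. Since $R\subseteq A_c\setminus\{y_c\}$, this vertex lies outside $N[R]$, and hence in $Y$ by (S2). Shifting towards it gives $A_{c+1}$ if $c<k-r$. If $c=k-r$, the shift deletes $v_i$ and gives $F_Y$.
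\end{proof}

\begin{theorem}\label{thm:main}
Let $k\ge1$ and let $\mathcal C$ be a shift class of induced $P_k$'s in a graph $G$. Then $\mathcal C$ contains a strongly avoidable path. If $|\mathcal C|\ge2$, then it contains at least two.
\end{theorem}

\begin{proof}
Choose $P\in\mathcal C$ maximizing $\varphi(P)$. If $P$ is not strongly avoidable, apply Lemma~\ref{lem:move}. If both $F_X$ and $F_Y$ existed, then one of them would contradict the choice of $P$ by Lemma~\ref{lem:sides}. Hence $\mathcal C$ contains a blocked path, which is strongly avoidable. This proves the first assertion.

For $k=1$, the shift classes are the components of $G$, and the second assertion follows from Theorem~\ref{thm:source}. Let $k\ge2$ and $|\mathcal C|\ge2$, and suppose that $S$ is the only strongly avoidable path in $\mathcal C$. Let $S'$ be a shift of $S$. Let $a$ be the end of $S$ that is not in $S'$, and let $b$ be the neighbor of $a$ on $S$. The path $S$ has a continuation at its other end. Consequently,
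\begin{equation}\label{eq:blocked}
\text{if a path in $\mathcal C$ is blocked at an end, then the path is $S$ and the end is $a$.}
\end{equation}

\begin{claim}\label{claim:free}
Some vertex $u\in N[\{a,b\}]$ is free for some path in $\mathcal C$.
\end{claim}

To prove the claim, apply Lemma~\ref{lem:move} to $S'$. By (S1), all of $Y$ is free for $F_X$, and all of $X$ is free for $F_Y$ if that path exists. By~\eqref{eq:blocked}, the path $F_Y$ exists whenever $a\notin Y$.

\smallskip
\noindent\textbf{Case 1:} \emph{$b\in R$.} As $b$ is an end of $S'$, it is an end of $R$, so it is adjacent to $x$ or to $y$. If it is adjacent to $y$, take $u=y$. Otherwise $a\ne y$. Since $a\in N[R]$, it follows that $a\notin Y$. Thus $F_Y$ exists and we take $u=x$.

\smallskip
\noindent\textbf{Case 2:} \emph{$b\notin R$.} Then $a\notin N[R]$, and we take $u=a$. If $a\notin X$, then $a$ is free for $F_X$ by (S2). If $a\in X$, then $a\notin Y$, so $F_Y$ exists and $a$ is free for it. This proves the claim.

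\smallskip
Let $n=|V(G)|$. Give the vertex $u$ from Claim~\ref{claim:free} weight $n$, and all other vertices weight $1$. Now $\varphi(F)\ge2^n-1$ if $u$ is free for $F$, and $\varphi(F)\le 2^{n-1}-1$ otherwise. Hence $u$ is free for a path $P\in\mathcal C$ maximizing $\varphi$ with these weights. In particular $P\neq S$, so we can apply Lemma~\ref{lem:move} to $P$, obtaining a new open path $(x,R,y)$ with sides $X$ and $Y$.

If $\mu(Y)\ge\mu(X)$, then $\varphi(F_X)>\varphi(P)$ by Lemma~\ref{lem:sides}, a contradiction. So $\mu(X)>\mu(Y)$, and the same lemma shows that $F_Y$ does not exist. By Lemma~\ref{lem:move}(b) and~\eqref{eq:blocked}, we get $a,b\in Y\cup R$. Thus $u\in N[Y\cup R]\subseteq Y\cup N[R]$. But $u\notin Y$ because $\mu(X)>\mu(Y)$, and $u\notin N[R]$ because $u$ is free for $P$. This contradiction completes the proof.
\end{proof}

Two distinct induced $P_k$'s lie either in different shift classes or in a common class of size at least two. We obtain the following.

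\begin{corollary}\label{cor:two}
For every $k\ge1$, every graph with an induced $P_k$ has a strongly avoidable one, and every graph with two induced $P_k$'s has two strongly avoidable ones.
\end{corollary}

The number two cannot be increased, as a path with more than $k$ vertices has exactly two avoidable $P_k$'s.

\begin{corollary}\label{cor:paths}
A two-rooted path is cycle-inherent if and only if at least one of its roots is an end.
\end{corollary}

\begin{proof}
Suppose that the path has $k$ vertices and that $s$ is an end. Let $P$ be a strongly avoidable $P_k$ in a given graph. If $P$ is blocked, placing $s$ at the blocked end gives a copy without extensions. Otherwise, for every extension $x,y$ of a copy on $P$, the path $(x,R,y)$ is a branch of $P$ and hence closes.

Now suppose that both roots are internal vertices. Attach two pendant vertices to each internal vertex of the path. In the resulting tree, all copies of the path have the same interior and have an extension. No extension closes.
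\end{proof}

\section{Avoidable Combs in Graphs}\label{sec:combs}

Let $l\ge1$ and $q,m\ge0$. The \emph{comb} $T(l,q,m)$ consists of a path $(a_1,\dots,a_{l+q+m})$, called its \emph{spine}, and one pendant vertex, called a \emph{tooth}, at each of $a_{l+1},\dots,a_{l+q}$. Its roots are $a_1$ and $a_l$, and its \emph{handle} is the path $(a_1,\dots,a_l)$. These are the combs of type~I of~\cite{GKMV2}. For instance, $T(k,0,0)$ is a path rooted at its ends, $T(1,1,1)$ is a claw, and $T(2,1,1)$ is a fork.

An extension lets a comb advance by one step, with $x$ as its new first vertex and $y$ as a new tooth. Unlike a path, a comb cannot in general be moved towards $y$. The proof below shows that a comb which keeps advancing must eventually be able to turn around, and that it can do so without leaving the side it has entered.

\begin{theorem}\label{thm:combs}
If $q=0$ or $m\ge l-2$, then $T(l,q,m)$ is cycle-inherent.
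\end{theorem}

\begin{proof}
By Corollary~\ref{cor:paths} we may assume that $q\ge1$. Put $j=l-1$ and $d=q+m$. The hypothesis gives
\begin{equation}\label{eq:d}
d\ge j+q-1\ge j\qquad\text{and}\qquad d\ge1.
\end{equation}
Suppose that $G$ contains an induced copy of the comb, and that every copy has an extension $x,y$ for which $(x,R,y)$ is open, where $R$ is the handle.

Starting with any copy $K_1$, we define a \emph{run} $K_1,K_2,\dots$ of copies. To get $K_{i+1}$, add such an extension to $K_i$ and delete the last vertex of the spine and the last tooth. We index the vertices so that $K_i$ has spine $(u_{i+j},u_{i+j-1},\dots,u_{i-d})$ and teeth $z_{i-1},\dots,z_{i-q}$, where $z_h$ is adjacent to $u_h$. The handle of $K_i$ and the chosen open path are then
\[
R_i=(u_{i+j},\dots,u_i)\qquad\text{and}\qquad Q_i=(u_{i+j+1},R_i,z_i).
\]
Let $X_i\ni u_{i+j+1}$ and $Y_i\ni z_i$ be the sides of $Q_i$. Vertices with distant indices may coincide or be adjacent, but we have the following.
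\begin{itemize}
\item[(R1)] For $h\ge0$, the vertices $u_h,\dots,u_{h+j+d+1}$ form an induced path.
\item[(R2)] For $i\ge1$, the vertices $u_{i+j+1},\dots,u_{i+j+d+1}$ lie in $X_i$.
\item[(R3)] For $i\ge1$, the vertex $z_i$ is not among $u_{i-d},\dots,u_{i+j+d+1}$, and its only neighbor among them is $u_i$.
\end{itemize}
Indeed, the path in (R1) is the spine of $K_{h+d}$ together with a vertex of its extension. Property (R2) follows from (R1) and (S2). Property (R3) follows from the definition of an extension, (R2), and (S1).

Call an open path $(x,R,y)$ with $|R|=l$ \emph{two-way} if the spine of some copy begins with $(x,R)$, and the spine of some copy begins with $y$ followed by the reverse of $R$. For $Q_i$, the first condition is witnessed by $K_{i+1}$.

\begin{claim}\label{claim:turn}
If $Q_i$ is not two-way, then $j\ge2$ and $Y_i\subsetneq Y_{i+j}$.
\end{claim}

If $j=0$, the two vertices of an extension play symmetric roles, so $Q_i$ is two-way. Let $j\ge1$. Consider the path $(z_i,u_i,u_{i+1},\dots,u_{i+j+d-1})$, which is induced by (R3), together with the vertices $z_{i+c}$ for $j\le c\le j+q-1$. These $q$ vertices are the teeth of $K_{i+j+q}$, so they are distinct and pairwise non-adjacent. By~\eqref{eq:d} we have $c\le d$. Thus (R3) shows that $z_{i+c}$ is not among $u_i,\dots,u_{i+j+d-1}$, and that its only neighbor among them is $u_{i+c}$. In particular, $z_{i+c}\neq z_i$. If $c>j$, then $z_{i+c}$ lies outside $N[R_i]$ and has the neighbor $u_{i+c}\in X_i$. Hence it lies in $X_i$ and is not adjacent to $z_i$.

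Therefore, unless $z_i$ is adjacent to $z_{i+j}$, we have found a copy showing that $Q_i$ is two-way. So these two vertices are adjacent. This excludes $j=1$, since $z_i$ is a tooth of $K_{i+1}$ and $z_{i+1}$ belongs to an extension of $K_{i+1}$.

By (R2) and~\eqref{eq:d}, we have $R_{i+j}\subseteq\{u_{i+j}\}\cup X_i$, so $Y_i$ is anticomplete to $R_{i+j}$ by (S1). The set $Y_i$ is connected and contains the neighbor $z_i$ of $z_{i+j}$. It follows that $Y_i\subseteq Y_{i+j}\setminus\{z_{i+j}\}$, which proves Claim~\ref{claim:turn}.

\begin{claim}\label{claim:inside}
Let $(x,R,y)$ be an open path with $|R|=l$ and sides $X$ and $Y$. If the spine of some copy begins with $(x,R)$, then some two-way path has its interior in $X\cup(R\setminus N(y))$.
\end{claim}

Start a run at the given copy, so that $x=u_{j+1}$ and $R=(u_j,\dots,u_0)$. If $Q_1$ is two-way, it has the required property. Otherwise $j\ge2$. Let $I=\{1,1+j,1+2j,\dots\}$. As $G$ is finite, Claim~\ref{claim:turn} shows that there is a smallest $i^*\in I$ for which $Q_{i^*}$ is two-way, and that
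\[
Y_1\subseteq Y_{1+j}\subseteq\dots\subseteq Y_{i^*}.
\]
We first locate $R$ in this chain. By (R1) and~\eqref{eq:d}, the path $(u_0,\dots,u_{2j+1})$ is induced. Hence $u_0,\dots,u_{j-1}$ lie outside $N[R_{1+j}]$. They form a connected set containing $u_1$, which is adjacent to $z_1\in Y_{1+j}$. By (S2),
\begin{equation}\label{eq:first}
R\setminus\{u_j\}\subseteq Y_{1+j}.
\end{equation}
Likewise, $(u_j,\dots,u_{3j+1})$ is induced, so
\begin{equation}\label{eq:second}
u_j\notin N[R_{1+2j}].
\end{equation}
Since $u_j$ is adjacent to $u_{j-1}$, it follows from \eqref{eq:first}, \eqref{eq:second}, and (S2) that
\begin{equation}\label{eq:third}
R\subseteq Y_i\quad\text{for all $i\in I$ with $1+2j\le i\le i^*$.}
\end{equation}

We now show by induction that $R_i\subseteq X$ for all $i\in I$ with $1<i\le i^*$. For $i=1+j$ this follows from (S2), as $(u_0,\dots,u_{2j+1})$ is induced. Suppose that it holds for some $i<i^*$. The vertices $u_{i+j+1},\dots,u_{i+2j}$ lie in $X_i$ by (R2), and so they are anticomplete to $Y_i$. They therefore lie outside $N[R]$, by \eqref{eq:first} and \eqref{eq:second} if $i=1+j$, and by \eqref{eq:third} otherwise. Since $u_{i+j}\in R_i\subseteq X$, property (S2) gives $R_{i+j}\subseteq X$. In particular $R_{i^*}\subseteq X$, which proves Claim~\ref{claim:inside}.

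\smallskip
Applying Claim~\ref{claim:inside} to the path $Q_1$ of any run, we see that two-way paths exist. Choose one, say $(x,R,y)$, maximizing $\varphi(R)$. The definition of a two-way path is symmetric in $x$ and $y$, so we may assume that its sides satisfy $\mu(Y)\ge\mu(X)$. Claim~\ref{claim:inside} gives a two-way path with interior $R'\subseteq X\cup(R\setminus N(y))$. By Lemma~\ref{lem:sides} we have $\varphi(R')>\varphi(R)$, a contradiction.
\end{proof}

\section{Limits of Further Strengthening}\label{sec:limits}

\subsection{Making all subpaths avoidable}

Call an induced path \emph{totally avoidable} if all its subpaths, including the path itself, are avoidable. A long path has no totally avoidable edge, so blocked or simplicial paths must be allowed as an alternative outcome.

\begin{theorem}\label{thm:total}
Let $G$ be a graph that has an induced $P_k$ but no blocked induced $P_h$ with $\min\{k,4\}\le h\le k$. Then $G$ has a totally avoidable induced $P_k$.
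\end{theorem}

\begin{proof}
Choose an induced $P_k$, say $P$, maximizing $\varphi(P)$ and, subject to this, minimizing the sum of the degrees in $G$ of its vertices. Suppose that $(x,R,y)$ is an open path with $R\subseteq P$. Let $X$ and $Y$ be its sides and let $r=|R|$.

\smallskip
\noindent\textbf{Case 1:} \emph{$(x,R,y)$ is contained in an induced path $Q$ with at least $\min\{k,4\}$ vertices.}

By symmetry, assume that $\mu(X)\ge\mu(Y)$. Let $y_1=y,\dots,y_c$ be the vertices of $Q$ after $R$; they lie in $Y$ by (S2). If $c\le k-r$, then the path formed by the last $\min\{|Q|,k\}$ vertices of $Q$ contains $R$ and is not blocked. Append a continuation $y_{c+1}$ at $y_c$, which again lies in $Y$, and take the resulting path as the new $Q$. Repeating this step, we obtain an induced path $(R,y_1,\dots,y_{k-r+1})$ with all $y_i$ in $Y$. Deleting its first vertex gives an induced $P_k$ contained in $Y\cup(R\setminus N(x))$. By Lemma~\ref{lem:sides}, this contradicts the choice of $P$.

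\smallskip
\noindent\textbf{Case 2:} \emph{$k\ge4$, $R$ is a single vertex $v$, and $(x,v,y)$ is contained in no induced $P_4$.}

A neighbor of $x$ outside $N[v]$ would lie in $X$ and give such a $P_4$. Hence $N[x]\subseteq N[v]\setminus\{y\}$. It follows that every induced path containing $v$ and $x$ ends in $x$ and is blocked there. In particular, $x\notin P$.

Let $p$ be a neighbor of $v$ on $P$. As $P$ is not blocked, $p$ has a neighbor $p'\notin N[v]$, either on $P$ or among its continuations. If $p$ were not adjacent to $x$, then $(p',p,v,x)$ would be a blocked induced $P_4$. So $x$ and $v$ have the same neighbors in $P\setminus\{v\}$. Replacing $v$ by $x$ gives an induced $P_k$ whose closed neighborhood is contained in $N[P]$ and whose degree sum is smaller. This again contradicts the choice of $P$.
\end{proof}

\begin{corollary}\label{cor:small}
For $k\le4$, every graph with an induced $P_k$ has one that is blocked or totally avoidable. In particular, every graph with an edge has an edge $uv$ with $N[u]\subseteq N[v]$, or an avoidable edge both of whose ends are avoidable vertices.
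\end{corollary}

For longer paths the statement is false, even if ``blocked'' is relaxed to ``simplicial''.

\begin{proposition}\label{prop:total}
For every $k\ge6$ there is a graph with an induced $P_k$ in which every induced $P_k$ has an extension and contains an edge that is not avoidable.
\end{proposition}

\begin{proof}
Choose $n$ with $2n\ge k+3$. Let $G_0$ have vertices $a_i,b_i,c_i$ for $i\in\mathbb Z_n$, with edges joining each of $a_i$ and $b_i$ to $c_i$ and $c_{i+1}$. Obtain $G$ by adding vertices $x_i$ and $x_i'$ for $i\in\mathbb Z_n$, where $x_i$ is adjacent to all other vertices of $G$ except $b_i$ and $c_{i+1}$, and $x_i'$ is adjacent to all other vertices except $a_i$ and $c_i$.

Each added vertex has only two non-neighbors, so an induced path through it has at most five vertices. Thus every induced $P_k$, say $P$, lies in $G_0$. It does not contain both $a_i$ and $b_i$, since these have the same neighbors in $G_0$. Hence $P$ is a subpath of an induced cycle of length $2n\ge k+3$, and it has an extension. Moreover, for some $i$ it contains $(c_i,a_i,c_{i+1})$ or $(c_i,b_i,c_{i+1})$.

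The path $(x_i,a_i,c_{i+1},b_i)$ is induced. It is open because every neighbor of $b_i$ is adjacent to $a_i$, except for $x_i'$, which is adjacent to $c_{i+1}$. So the edge $a_ic_{i+1}$ is not avoidable. Symmetrically, $(x_i',b_i,c_i,a_i)$ is open, and the edge $b_ic_i$ is not avoidable. The path $P$ contains one of these two edges.
\end{proof}

\subsection{Avoiding the neighbors of the whole path}

In Theorem~\ref{thm:main}, the cycle closing a branch $(x,R,y)$ may use neighbors of $P\setminus R$. This is necessary even when $y$ has a single neighbor on $P$.

\begin{proposition}\label{prop:symplectic}
For every even $k\ge4$ there is a graph with an induced $P_k$ in which every induced path $P=(v_1,\dots,v_k)$ has an extension $(x,P,x')$ with the following property. For every odd $l\le k-3$, there is a vertex $y\notin P\cup N[x]$ such that $v_l$ is the only neighbor of $y$ on $P$, and $N(y)\subseteq N[P]$. Consequently, $T(l,0,m)$ is not inherent whenever $l$ and $m\ge3$ are both odd.
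\end{proposition}

\begin{proof}
The adjacency matrix of a path with an even number of vertices is nonsingular over $\mathbb F_2$. Equip $\mathbb F_2^{k+2}$ with the alternating bilinear form $\langle\cdot,\cdot\rangle$ given by the adjacency matrix of $P_{k+2}$. Let $G$ be the symplectic graph, whose vertices are the nonzero vectors, with $u$ adjacent to $v$ if $\langle u,v\rangle=1$. The first $k$ standard basis vectors induce a $P_k$.

Let $P=(v_1,\dots,v_k)$ be any induced $P_k$. Its Gram matrix is nonsingular. So its vertices are linearly independent, and the orthogonal complement of their span contains vectors $e$ and $f$ with $\langle e,f\rangle=1$. Put
\[
x=e+v_2+v_4+\dots+v_k,\qquad x'=f+v_1+v_3+\dots+v_{k-1},\qquad y=v_{l+1}+v_{l+3}+\dots+v_k.
\]
These are distinct vertices outside $P$, and their unique neighbors on $P$ are $v_1$, $v_k$, and $v_l$, respectively. Also $\langle x,x'\rangle=1+(k-1)=0$ and $\langle x,y\rangle=0$. Finally, $y$ lies in the span of $P$, so every neighbor of $y$ has a neighbor on $P$. Thus no $x,y$-path has its interior outside $N[P]$, and $T(l,0,k-l)$ is not inherent.
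\end{proof}

The last assertion was proved in~\cite{GKMV2} for $l=1$ and for $l=m=3$.

\section{Conclusion}\label{sec:conclusion}

We have shown that an avoidable path can always be chosen so that it is blocked or all its branches close, that there are two such paths whenever there are two paths at all, and that the existence theorem extends to a large family of combs.

Some cases remain open. We do not know whether Corollary~\ref{cor:small} holds for $k=5$, the only value not covered by that corollary or by Proposition~\ref{prop:total}. Nor do we know whether $T(l,q,m)$ is cycle-inherent when $q\ge1$ and $m\le l-3$; in this range the subgraph constructed in Claim~\ref{claim:turn} may have further edges. More generally, it would be interesting to determine all cycle-inherent two-rooted trees, and in particular to decide whether each of them is a comb.

\end{document}
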